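\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}
\begin{document}
\title{Reconstruction of a Delayed System with Unknown Stochastic Delay Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Stochastic modulation of the delay time has been proposed as a way to prevent the reconstruction of a time-delayed system. We prove that a continuous modulation fails to do so, whatever its amplitude and speed. For $\dot x=-bx+f(x(t-\tau(t)))$, a record with $2p+1$ turning points almost surely determines a model with $p$ parameters, although only bounds on the delay are known. If $t-\tau(t)$ is increasing, then $p+1$ turning points suffice, this number is optimal, and the delay itself is recovered. An infinite oscillating record determines $f$ among all analytic functions. A discontinuous delay, in contrast, can hide the model completely.
\end{abstract}
\pacs{05.45.Tp, 05.45.Vx, 02.30.Ks}
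\maketitle

Feedback that acts after a finite time is often described by the equation $\dot x=-bx+f(x(t-\tau_0))$. The Mackey-Glass model in physiology \cite{MG} and the Ikeda model in optics \cite{Ikeda} are the standard examples. Such a system can be chaotic in many dimensions, yet it is easily reconstructed from its output, because the trajectory in the space $(\dot x(t),x(t),x(t-\tau_0))$ collapses onto a surface \cite{Bunner}. The fixed delay can also be read from the spacing of the extrema \cite{Bez}, and messages masked by the signal can be extracted \cite{Zhou}. For equations with additive noise and known fixed lags, identifiability has recently been proved \cite{Boussard}.

Kye {\it et al.} \cite{Kye} proposed to remove this weakness by a stochastic time-dependent delay time (TDT). They found numerically that the collapse and the dip of the prediction error disappear from the Mackey-Glass model, and they concluded that such a system can hardly be reconstructed. Since then, reconstruction has been studied in special situations. Periodically modulated delays are treated in Ref.~\cite{PP}. In laminar chaos \cite{Laminar}, which requires fast relaxation, the signal consists of nearly flat phases whose levels trace the graph of $f$ \cite{Toolbox}. This test has been extended to random delays with $\dot\tau<1$ \cite{Valani}.

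These methods, however, need either a periodic delay or a particular dynamical regime, and they do not show that the model found is the only possible one. Uniqueness is in real doubt, since an unknown delay supplies a free function with which to fit a single equation. To our knowledge the question has remained open. In this paper we settle it for stochastic continuous delays. We prove that the loss of collapse seen in Ref.~\cite{Kye} occurs in every embedding dimension, and that the system can nevertheless be reconstructed from a few oscillations. No laminar regime and no bound on the speed of the delay are needed.

We study the system
\begin{equation}
\dot x(t)=-bx(t)+f(x(R(t))),\qquad R(t)=t-\tau(t).
\label{model}
\end{equation}
Here $b>0$, and $f$ is a nonconstant real analytic function on an open interval $U$ in which the solution stays. The delay is continuous with $d<\tau(t)<D$, where $0<d<D$ are arbitrary known bounds. The system starts at $t=-4D$ from any Lipschitz history. After a transient we record $x(t)$ for $-D\le t\le L$.

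Let $X$ be the space of continuous functions on $[-4D,L]$ that vanish at $-4D$, with the maximum norm. We call the delay {\it noisy} if its law is absolutely continuous with respect to that of a series
\begin{equation}
\bar\tau(t)+\sum_{j\ge1}\eta_j\varphi_j(t)
\label{noisy}
\end{equation}
that converges uniformly almost surely (a.s.). Here $\bar\tau$ is any continuous function, the $\varphi_j$ span a dense subspace of $X$, and the $\eta_j$ are independent random variables with densities. The noise may be arbitrarily weak and smooth. Every Gaussian law whose support is a translate of $X$ has this form \cite{Bogachev}, so $\dot\tau$ may be white or Ornstein-Uhlenbeck noise. The modulation rule of Ref.~\cite{Kye} is covered once arbitrarily weak noise is added to it \cite{NoteKye}. Our statements concern the realizations that respect the above bounds. The observer need not know the law of the delay.

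A fixed lag is useless for such a system, so we let the lag in the prediction error depend on time. For a trial model $(\tilde b,\tilde f)$, with $\tilde b$ real and $\tilde f$ analytic on $U$, we form from the record the signals
\begin{equation}
\tilde y=\dot x+\tilde bx,\qquad \tilde u=\tilde f(x).
\end{equation}
For the true model we write $y$ and $u$, so that Eq.~(\ref{model}) reads $y(t)=u(R(t))$. We define
\begin{equation}
\sigma=\inf_{\tilde\tau}\max_{0\le t\le L}
\bigl|\tilde y(t)-\tilde u(t-\tilde\tau(t))\bigr|,
\label{sigma}
\end{equation}
where $\tilde\tau$ runs over {\it all} continuous functions with values in $[d,D]$. This is a variant of the time warping and Fr\'echet distances \cite{Warp}, and it vanishes for the true model. Let $(b_\theta,f_\theta(z))$ be any fixed family of trial models, jointly analytic in $z$ and in a parameter $\theta$ from an open subset of $\mathbb R^p$. By a {\it turning point} we mean a time in $(0,L-D)$ at which $x$ has a local extremum and is not locally constant on either side. Our main result is the following.

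(A) {\it For a noisy delay the following holds a.s. If the record has $2p+1$ turning points, then $\sigma(\theta)>0$ for every $\theta$ with $(b_\theta,f_\theta)\ne(b,f)$. If $R$ is increasing, $p+1$ turning points suffice. In that case the delay is also determined, among all continuous functions with values in $[d,D]$, at every $t$ for which $R(t)$ lies between two turning points.}

In the Mackey-Glass model, $f(z)=az/(1+z^m)$ with $z>0$, seven turning points thus determine $(a,b,m)$, and four do if $\dot\tau<1$. The latter case includes the modulation at which Ref.~\cite{Kye} finds the usual prediction error flat \cite{NoteKye}. For the values $(0.2,0.1,10)$ used there and $d\ge4$, a nonconstant signal a.s. has infinitely many turning points, so a finite record is enough \cite{NoteMG}.

The reason for (A) is that a continuous delay can move an extremum in time but can neither skip it nor change its height. The same invariance underlies the alignment of curves by landmarks \cite{Kneip}. Take $J=[s',s'']\subset[0,L-D]$ and a trial delay whose error in Eq.~(\ref{sigma}) is $\epsilon$. The function $\tilde R=t-\tilde\tau$ satisfies $\tilde R(0)<s'$ and $\tilde R(L)\ge s''$. Let $t''$ be the first time with $\tilde R=s''$, and $t'$ the last earlier time with $\tilde R=s'$. Then $\tilde R$ maps $I=[t',t'']\subset[s'+d,s''+D]$ onto $J$, and up to errors $\epsilon$,
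\begin{equation}
\begin{aligned}
\tilde y(t')&=\tilde u(s'), & \tilde y(t'')&=\tilde u(s''),\\
\max_I\tilde y&=\max_J\tilde u, & \min_I\tilde y&=\min_J\tilde u.
\end{aligned}
\label{copy}
\end{equation}
Disjoint intervals $J$ give nonoverlapping intervals $I$ in the same order. If $\sigma=0$, we let $\epsilon\to0$ along a subsequence on which the end points converge, and Eq.~(\ref{copy}) holds exactly.

Suppose that $\sigma=0$, and let $s_1<\dots<s_N$ be turning points with values $v_k=x(s_k)$. Then $\tilde f$ is not constant, since otherwise $\tilde y$ would be constant and $x$ monotone on $[0,L]$. So $\tilde f$ is strictly monotone on a small interval on each side of $v_k$. Hence there are disjoint intervals $J_k\ni s_k$, shorter than $d$, on which $\tilde f(v_k)$ is an extreme value of $\tilde u$ that is not attained at the ends. By Eq.~(\ref{copy}), $\tilde y$ has local extrema at times $t_1<\dots<t_N<L$ with
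\begin{equation}
\tilde y(t_k)=\tilde f(v_k),\qquad t_k>s_k.
\label{echo}
\end{equation}
Thus the extreme values still collapse onto a curve. We shall show that a false model a.s. cannot satisfy Eq.~(\ref{echo}).

We first need a counting principle, of the kind used in embedding theory and parameter identification \cite{Count} and in the study of Gaussian null sets \cite{Null}. Let $G(\theta,\tau)\in\mathbb R^{p+1}$ be locally Lipschitz, with $p\ge0$. We call a zero of $G$ {\it regular} if there are a $(p+1)$-dimensional subspace $V\subset X$ and $\kappa>0$ such that
\begin{equation}
|G(\theta,\tau+\varphi)-G(\theta,\tau)|\ge\kappa\|\varphi\|
\label{regular}
\end{equation}
for all $(\theta,\tau)$ near that zero and all small $\varphi\in V$. {\it Almost surely there is no $\theta$ for which $(\theta,\tau)$ is a regular zero.}

To see this, note that Eq.~(\ref{regular}) survives a small change of $V$, with a smaller $\kappa$, because $G$ is Lipschitz. We may therefore assume that $V$ lies in the span of some $\varphi_1,\dots,\varphi_n$. Take a product of small closed balls around the zero, and let $Z$ be the closed set of delays occurring in the zeros that it contains. Two such zeros with $\tau-\tau'\in V$ obey $\kappa\|\tau-\tau'\|\le C|\theta-\theta'|$. So $Z$ meets each translate of $V$ in a Lipschitz image of a subset of $\mathbb R^p$, which has zero $(p+1)$-dimensional volume. Conditioning on $\eta_{n+1},\eta_{n+2},\dots$ and using Fubini's theorem, we find that $Z$ has probability zero. By separability, countably many such neighborhoods cover all regular zeros, and the principle follows.

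Regularity is checked by linearization. By Gronwall's inequality, $x$ and $\dot x$ are locally Lipschitz functions of $\tau$ in the maximum norm. If $\varphi\in X$ vanishes for $t\le-3D$, it shifts only arguments at which $x$ is $C^1$. The derivative $\delta x$ in the direction $\varphi$ then exists and solves
\begin{equation}
\delta\dot x=-b\,\delta x+f'(x(R))\,\delta x(R)-c\,\varphi,
\label{linear}
\end{equation}
with zero history and $c(t)=\dot u(R(t))$. Both $\delta x$ and $\delta\dot x$ are continuous in $(t,\tau)$. Suppose that $p+1$ equations $G_k=0$ are smooth in $\theta$ and in finitely many values of $x$ and $\dot x$. If their differentials $\delta G_k$ along such $\varphi$ are linearly independent, Eq.~(\ref{regular}) holds on any $V$ on which $\varphi\mapsto\delta G$ is invertible.

The same test applies, with the times frozen, when $x$ or $\dot x+b_\theta x$ is evaluated at a local extremum whose time is not prescribed. Indeed, we may replace that value by the maximum or minimum over a short interval with rational ends, which leaves countably many locally Lipschitz maps $G$. The increment of a maximum or minimum lies between the least and the greatest pointwise increment. On a short enough interval it therefore differs from the frozen differential by an arbitrarily small multiple of $\|\varphi\|$, for small $\varphi\in V$ and nearby $(\theta,\tau)$.

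Next we show that the delay controls the signal. If $\varphi$ is a bump supported in $(t',t)$, with $t'>-3D$ and $t-t'<d$, then Eq.~(\ref{linear}) gives
\begin{equation}
\delta x(t)=-\int_{t'}^{t}e^{-b(t-s)}c(s)\varphi(s)\,ds
\label{bump}
\end{equation}
and $\delta\dot x(t)=-b\,\delta x(t)$. Both are nonzero for some bump unless $c\equiv0$ on $[t',t]$.

Suppose that a maximal interval on which $x$ is constant, a {\it plateau}, begins at $t_*>-3D$. Choose $t'<t_*<t$ as above, with $t$ rational and inside the plateau. If $c\equiv0$ on $[t',t]$, then $y$ is constant there, and $\dot x(t)=0$ forces $x$ to be constant on $[t',t]$. This contradicts maximality. So the equation $\dot x(t)=0$ is regular, with $p=0$, and a.s. no plateau begins after $-3D$. A plateau containing $[-3D,-2D]$ leaves the system at rest forever, and we discard this trivial case. Then $x$, and hence $u$, has no plateau in $[-2D,L]$. Nor has $R$, since $R(t)=R(t')$ is a regular equation for distinct rational times. Consequently $c\ne0$ on a dense subset of $(-D,L)$.

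Now take any finite set of times in $(-D,L)$, and place a bump just before each of them, avoiding the others. By Eq.~(\ref{bump}) and causality, the response matrix is triangular with nonzero diagonal. Thus a.s. {\it the values of $\delta x$ at any finitely many times in $(-D,L)$ can be prescribed freely, with $\varphi=0$ at those times.}

We can now identify the model. Suppose that a false $\theta$ satisfies Eq.~(\ref{echo}). Put $\beta=b_\theta-b$, $r_k=R(t_k)$, and $G_k=y(t_k)+\beta x(t_k)-f_\theta(v_k)$. For $\varphi$ vanishing at all $t_k$ we have
\begin{equation}
\delta G_k=\beta\,\delta x(t_k)+f'(x(r_k))\,\delta x(r_k)
-f_\theta'(v_k)\,\delta x(s_k).
\label{dG}
\end{equation}
If $\beta\ne0$, then $\delta G_k$ contains $\delta x(t_k)$, while all other times in $\delta G_1,\dots,\delta G_k$ precede $t_k$. So the $N$ differentials are independent.

If $\beta=0$, neither $f_\theta-f$ nor $f'_\theta$ vanishes identically. Whenever $v_k$ is a zero of one of them, it is a simple zero of that function or of one of its derivatives, say $g_\theta$. We then replace the $k$th equation by $g_\theta(v_k)=0$, whose differential is a nonzero multiple of $\delta x(s_k)$. There are countably many such choices. For the remaining $k$ we have $f'_\theta(v_k)\ne0$, and also $r_k\ne s_k$, since otherwise $f_\theta(v_k)=y(t_k)=f(v_k)$. Up to nonzero factors, all the differentials now have the form
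\begin{equation}
\delta x(s_k)-\alpha_k\,\delta x(r_k),\qquad
\alpha_k=0\ \text{ or }\ r_k\ne s_k.
\label{rows}
\end{equation}
Set $\delta x(r_k)=0$ whenever $r_k$ is not one of the $s_j$, and regard Eq.~(\ref{rows}) as an $N\times N$ matrix acting on $w_k=\delta x(s_k)$. Draw an arrow $k\to j$ if $\alpha_k\ne0$ and $r_k=s_j$. At most one arrow leaves each $k$. A null vector has $w_k=\alpha_kw_j$ along each arrow, and $w_k=0$ if no arrow leaves $k$. It is therefore determined by one entry on each cycle. The cycles are disjoint and have length at least two, so the rank is at least $N/2$. If $R$ is increasing, the arrows preserve order, there are no cycles, and the rank is $N$.

With $N=2p+1$, or with $N=p+1$ for increasing $R$, we obtain $p+1$ independent equations in every case. The false $\theta$ thus gives a regular zero of one of countably many maps, an event of probability zero. This proves the statements of (A) about the model.

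To recover the delay, we apply the principle with $p=0$ to the true model. The equation $x(s)=z$ is regular for each of the countably many zeros $z$ of $f'$. Hence a.s. $f'(x(s))\ne0$ at every turning point $s$. Let $t\in(0,L)$ be a local extremum of $y$. If $R(t)\ne s$, the differential (\ref{dG}) of $y(t)-f(x(s))$ is nonzero. So a.s., for all such $s$ and $t$,
\begin{equation}
y(t)=f(x(s))\quad\Longrightarrow\quad R(t)=s.
\label{pin}
\end{equation}

Let $R$ be increasing, and let a continuous trial delay satisfy $y=u\circ\tilde R$. The map $h=\tilde R\circ R^{-1}$ is continuous, and $u\circ h=u$. If $\tilde R(t)$ is a turning point, then $y$ has a local extremum at $t$. By Eq.~(\ref{pin}), each turning point is therefore its own unique preimage under $h$. So $h$ maps the interval $K$ between two turning points onto itself.

By Sard's theorem almost every level set of $u$ in $K$ is finite. The union of these finite sets is dense, because $u$ has no plateau. The map $h$ sends each of them onto itself, hence bijectively. If $h$ were not injective, then, being nowhere locally constant, it would cover some interval twice, which contradicts this bijectivity. So $h$ is increasing and fixes each finite level set pointwise. Hence $h$ is the identity on $K$, and the proof of (A) is complete.

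The number $p+1$ cannot be lowered. Take $b=1$, $f(z)=-\sqrt2z$, and $\tau=3\pi/4$, with the solution $x=\cos(t-\pi/10)$. Let $d=\pi/2$, $D=4\pi/5$, and $L=p\pi$. The record has exactly $p$ critical points, all in $(0,L-D)$, and this persists when noise that is small in $C^1$ is added to the delay. Consider the family
\begin{equation}
b_\theta=1,\quad
f_\theta(z)=f(z)+\sum_{j=0}^{p-1}\theta_jz^j+\frac{|\theta|^2}{\gamma}z^p,
\end{equation}
with small fixed $\gamma>0$. Write $\prod_k(z-v_k)=z^p+\sum_je_jz^j$, and put $\lambda=\gamma/|e|^2$. For $\theta=\lambda e$ we get the false model $f_\theta=f+\lambda\prod_k(z-v_k)$. The map $\phi=f_\theta^{-1}\circ f$ is increasing and close to the identity on $[-2,2]$, and it fixes each $v_k$. Solving $x\circ h=\phi\circ x$ on each monotone branch of $x$ gives a continuous $h$ close to the identity on $R([0,L])$. Then $\tilde R=h\circ R$ reproduces the record exactly with the false model. Some noise is also necessary in (A), since the unperturbed cosine solves a linear equation with a fixed delay for every $b$ near one.

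The same tools explain the phase portraits of Ref.~\cite{Kye}. Fix $t\in(0,L)$ and any lags $0<l_1<\dots<l_n<t+D$. The equations $R(t)=t-l_i$ are regular, and so are the equations $x(R(t))=z$ with $f'(z)=0$. Almost surely none of them holds. By Eq.~(\ref{linear}), the components of
\begin{equation}
\bigl(\dot x(t),x(t),x(t-l_1),\dots,x(t-l_n)\bigr)
\end{equation}
then have independent differentials. Unless the system is at rest, this vector a.s. misses any prescribed smooth hypersurface. Exact collapse is thus absent for all fixed lags and all embedding dimensions, while by (A) the model remains determined.

The reconstruction is stable against measurement errors. Let $\theta$ range over a compact set in which $\theta_0$ alone gives the true model, and let the record have the turning points required in (A). If $x$ and $\dot x$ are measured with uniform error $\epsilon$, the continuous function $\sigma(\theta)$ changes by at most $C\epsilon$. A minimizer $\hat\theta$ of the measured error satisfies $\sigma(\hat\theta)\le2C\epsilon$, so (A) gives $\hat\theta\to\theta_0$ as $\epsilon\to0$.

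For smooth delays we also obtain the rate. Assume that the conditions on Eq.~(\ref{noisy}) hold in the $C^1$ norm, that $\dot\tau<1$, and that $\ddot x(s_k)\ne0$ at $p+1$ turning points. Assume also that the derivative $(\partial_eb,\partial_ef)$ of the family at $\theta_0$ is nonzero in every direction $e\ne0$. Then a.s.
\begin{equation}
|\hat\theta-\theta_0|=O(\epsilon).
\label{rate}
\end{equation}
It is enough to exclude a sequence $\theta_n\to\theta_0$ with $\sigma(\theta_n)=o(|\theta_n-\theta_0|)$ and limiting direction $e$. Apply Eq.~(\ref{copy}) to $\theta_n$ on a short $J_k$, with an error of this order, and pass to convergent intervals $I$. By Eq.~(\ref{pin}), the extremum of $y$ on the limit interval is attained only at $t_k=R^{-1}(s_k)$. With $\beta_n=b_{\theta_n}-b$, the extreme value of $y+\beta_nx$ is therefore $f(v_k)+\beta_nx(t_k)+o(\beta_n)$. That of $f_{\theta_n}(x)$ on $J_k$ is $f_{\theta_n}(v_k)$, since $f'(v_k)\ne0$. In the limit,
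\begin{equation}
x(t_k)\,\partial_eb=\partial_ef(v_k),\qquad k=1,\dots,p+1.
\end{equation}
We apply the counting principle, whose proof is unchanged in $C^1$, with $e\in\mathbb R^p$ as the parameter. If $\partial_eb=0$, the $v_k$ are zeros of a nonzero analytic function, and we obtain regular equations as before. Otherwise we use that $s_k$ and $t_k$, being simple roots, are locally Lipschitz in $\tau$. A bump just before $t_k$ changes $x(t_k)$ at a nonzero rate. It does not change $s_k$, $t_k$, $v_k$, or the earlier equations. The system is triangular and hence regular, which proves Eq.~(\ref{rate}).

So far the form of the model was known up to finitely many parameters. A long record removes this restriction if the delay stays random. Let its paths lie in the convex set $\mathcal K$ of continuous functions with values in $[\tau_-,\tau_+]$ and speed at most $\mu$, where $d<\tau_-<\tau_+<D$ and $0<\mu\le\infty$. In place of Eq.~(\ref{noisy}) we assume that the delay can follow any such path. That is, for every $\omega\in\mathcal K$ and $\ell,\epsilon>0$ there is $q>0$ such that
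\begin{equation}
P\Bigl(\max_{0\le t\le\ell}|\tau(n+t)-\omega(t)|<2\epsilon
\Bigm|\text{past}\Bigr)\ge q
\label{follow}
\end{equation}
at each integer time $n\ge0$ with $|\tau(n)-\omega(0)|<\epsilon$. An example is the rule of Ref.~\cite{Kye} with weak white noise and reflecting bounds \cite{NoteKye}. We call the oscillation {\it sustained} if $x$ stays in a compact part of $U$ and some locally uniform limit of translates $x(n_j+t)$, $n_j\to\infty$, is not monotone. For the Mackey-Glass parameters above, this means only that $x$ does not converge \cite{NoteMG}.

(B) {\it Under Eq.~(\ref{follow}) the following holds a.s. If the oscillation is sustained, then $(b,f)$ is the only model, among all real $\tilde b$ and all analytic $\tilde f$, for which $\sigma=0$ for every $L$.}

To prove this, let $x_n$ denote the history on $[n-D,n]$. We apply the conditional Borel-Cantelli lemma \cite{NoteBC} to countable dense sets of histories and paths. It shows that a.s., for every limit point $(\psi,\tau_*)$ of $(x_n,\tau(n))$ and every $\omega\in\mathcal K$ starting at $\tau_*$, the pair $(\psi,\omega)$ is a limit point of $(x_n,\tau(n+\cdot))$. By Gronwall's inequality, the solution with history $\psi$ and delay $\omega$ is then a $C^1$ limit of pieces of the actual signal, as long as it stays in $U$. Equation~(\ref{copy}) survives such limits. So a model with $\sigma=0$ for every $L$ satisfies Eq.~(\ref{copy}), and hence Eq.~(\ref{echo}), on all these solutions.

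Now take the translates with a nonmonotone limit, and relabel each time $n_j$ as $-4D$. After lowering all $n_j$ by a fixed integer and choosing $L$ large, the limit is not monotone on $(0,L-D)$. We may assume that $(x_{n_j},\tau(n_j))$ converges to some $(\psi,\tau_*)$, where $\psi$ is Lipschitz. Add a constant to the actual delay after $n_j$ so that it starts at $\tau_*$, and clip it to $[\tau_-,\tau_+]$. The constant in Gronwall's inequality does not depend on the delay. For large $j$ we thus obtain $\omega\in\mathcal K$ whose solution from $\psi$ stays in $U$ and is not monotone on $(0,L-D)$.

These two properties persist for $(1-\lambda)\omega+\lambda\omega'$ with small $\lambda>0$, where $\omega'=\tau_*+\nu s+\sum_j\eta_js^j$ and $s=t+4D$. We choose a small slope $\nu$ pointing into $[\tau_-,\tau_+]$, and independent $\eta_j$ uniform on intervals so short that the sum has slope below $|\nu|$. This delay lies in $\mathcal K$, and it is noisy by the Weierstrass theorem. Its solution a.s. has no plateau in the record, so it has a turning point. By the proof of (A) with $p=0$, any given false model violates Eq.~(\ref{echo}) for almost all of these paths. It therefore cannot have $\sigma=0$ for every $L$, which proves (B).

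Finally we ask what a designer can achieve by tuning the delay to the model and to the state. Let the Mackey-Glass parameters $(a,b,m)$ be a secret key drawn from a probability density. We measure the leak by the mutual information between the key and the exact record.

(C) {\it For every way of choosing a continuous delay, noisy or not, this information is infinite whenever a turning point occurs with positive probability. With discontinuous delays it can be made zero, for keys in a neighborhood of $(0.2,0.1,10)$.}

A function has only countably many local extreme values, since each is its maximum or minimum over a rational interval. Given a record with a turning point, and given $b$ and $m$, Eq.~(\ref{echo}) thus leaves countably many values of $a$. So the keys with $\sigma=0$ have zero volume. The event that there is a turning point and $\sigma=0$ has positive probability under the joint law of key and record, but probability zero under the product of their laws. The mutual information is therefore infinite.

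For the second statement, let $x$ be any $C^1$ signal with $|x-1|\le0.11$ and $|\dot x|\le0.015$ that takes the values $0.9$ and $1.1$ in every time interval of length $100$. An example is $1+0.1\sin\chi(t)$ with any continuous random $\dot\chi\in[0.07,0.15]$. For $|b-0.1|\le0.002$ we have
\begin{equation}
0.07<\dot x+bx<0.13.
\end{equation}
Let $f$ be continuous with $f(0.9)>0.13$ and $f(1.1)<0.07$. These inequalities hold near the standard parameters, where $f(0.9)\approx0.133$ and $f(1.1)\approx0.061$. By the intermediate value theorem, there is a smallest $\tau(t)\in[150,250]$ with $f(x(t-\tau(t)))=\dot x(t)+bx(t)$. This delay is lower semicontinuous, hence measurable, and $x$ solves Eq.~(\ref{model}) with it. The law of $x$ was chosen independently of the key, so the mutual information vanishes.

In conclusion, a continuous stochastic TDT destroys the collapse of the trajectory at fixed lags, but it preserves the extreme values of the feedback, and these determine the system. For the Mackey-Glass model with $\dot\tau<1$, four turning points fix all three parameters, and the modulation can then be read from the signal. Our results are limited to scalar equations with linear damping. The constant in Eq.~(\ref{rate}) depends on the realization, and we have not estimated the precision needed in an experiment. Within this class, the absence of a delay signature is no evidence of security in communication, and perfect concealment of the parameters of an oscillating system requires a discontinuous delay.

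\begin{thebibliography}{99}
\bibitem{NoteKye} In Ref.~\cite{Kye}, $\dot\tau=\Lambda[x(nT)-x((n-1)T)]/T$ on $[nT,(n+1)T)$. This drift is bounded and nonanticipating. We switch it off if $\tau$ leaves $(d,D)$. If white noise of any strength is added to it, the law of $\tau$ is absolutely continuous with respect to a Wiener measure by Girsanov's theorem. Alternatively, add to each slope an independent error with a density, and add to $\tau$ an independent series $\sum_j\eta_j\varphi_j$ as in Eq.~(\ref{noisy}). Given the series, the finitely many slopes have a joint density. The delay is therefore noisy, with the corresponding ramp functions included among the $\varphi_j$. For $T=100$, $\Lambda\le50$, and the invariant range $0<x<1.45$, the drift is below $0.73$, so weak bounded smooth noise keeps $\dot\tau<1$. Lastly, Brownian motion reflected at $\tau_\pm$ satisfies Eq.~(\ref{follow}) with $\mu=\infty$, because Wiener measure has full support and the reflection map is Lipschitz. A bounded drift preserves this property, since the Girsanov density and its inverse have uniformly bounded second moments over a time $\ell$.
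\bibitem{NoteMG} For these parameters $f$ is unimodal and $\max f/b<1.45$. If $M\ge1.45$ and $\epsilon$ is small, $f/b$ maps $[\epsilon,M]$ into itself, so this interval is invariant for every delay. Its only equilibrium is $1$. A constant limit of translates of $x$ is an equilibrium, and hence so are both end values of a monotone limit. Thus $x\to1$ if all limits are monotone. If $x$ itself is eventually monotone, then $w=|x-1|$ decreases to zero, and $f'(1)=-0.4$ gives $\dot w(t)\le-0.3\,w(t-d)$ at late times. Integration yields $w(t+d)\le(1-0.3d)\,w(t)$, so $w=0$ if $d\ge4$. For a noisy delay we show in the text that a.s. no plateau begins after $-3D$, so this occurs only for a constant record.
\end{thebibliography}

\end{document}
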